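# The Hochschild complex from an arbitrary resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suárez-Álvarez showed that the action of $HH^1(A)$ on Hochschild cohomology and homology can be computed on any projective bimodule resolution, without comparison maps to the bar resolution. We prove the same for the whole $B_\infty$-algebra of Hochschild cochains and for its Lie action on the mixed complex of $A$. This removes the strict coassociativity hypothesis from the comparison theorem of Lowen and Van den Bergh for projective resolutions. We also prove their conjecture on a direct comparison morphism, and give formulas for the $L_\infty$-brackets and the restricted $p$-th powers on any resolution.

## 1. Known results and new results

Throughout, $k$ is a commutative ring, $A$ is a unital $k$-projective algebra, and $P\to A$ is a projective bimodule resolution.

### 1.1. What was known

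The main theorem of Suárez-Álvarez [SA] computes the bracket $HH^1\times HH^*\to HH^*$ from $P$ alone. A companion result treats the action of $HH^1$ on $HH_*$. These results have been improved as follows.

* **On cohomology**, over a field, Volkov [Vo] computes the whole bracket from any $P$ by homotopy liftings, extending [NW]. He also gives formulas for Connes' operator on homology. Negron, Volkov and Witherspoon [NVW] put an $A_\infty$-coalgebra structure on $P$ and identify the Gerstenhaber algebra $HH^*(A)$ with the cohomology of its complex of $A_\infty$-coderivations.
* **At chain level**, Lowen and Van den Bergh [LV] make that complex a $B_\infty$-algebra. They identify it with the Hochschild complex in the homotopy category of $B_\infty$-algebras *provided that $P$ is a counital, strictly coassociative dg coalgebra* [LV, Theorem 1.2]. This hypothesis already fails for the minimal resolution of $k[x]/(x^3)$; see §7. For the bar resolution they also give a direct dg Lie morphism $\sigma$. They conjecture in their introduction that it extends, by higher components, to a morphism of bar constructions.
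* $L_\infty$-structures on $\operatorname{Hom}_{A^e}(P,A)$ have been computed for particular classes of algebras by constructing comparison maps and homotopies to the bar resolution [RR, LLM]. Tamaroff [Ta] computes the Hochschild calculus from a different input, a cofibrant dg algebra model of $A$.

### 1.2. Definitions

Gradings are cohomological, products of graded modules are taken degreewise, and the Koszul sign rule is in force. We write $T^c(U)$ for the tensor coalgebra, with coproduct $\Delta$, counit $\eta$ and projection $\operatorname{pr}:T^c(U)\to U$.

In the shifted convention, a *$B_\infty$-algebra* is a graded module $U$ with a dg bialgebra structure on $T^c(U)$. Then $U$, the module of primitives, is a dg Lie algebra. A *$B_\infty$-morphism* is a morphism of these dg bialgebras. It is *strict* if it is induced by a linear map, and a *quasi-isomorphism* if its linear term is one.

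**The Hochschild complex.** Let $B=T^c(sA)$, with $sA$ in degree $-1$, and let $V=\operatorname{Hom}(B,sA)=C^*(A,A)[1]$. A word $\varphi_1\otimes\dots\otimes\varphi_r\in T^c(V)$ acts on $B$ by
$$\sum 1^{\otimes i_0}\otimes\varphi_1\otimes1^{\otimes i_1}\otimes\dots\otimes\varphi_r\otimes1^{\otimes i_r}.$$
In particular $\varphi\in V$ acts by a coderivation $\hat\varphi$. The standard product on $T^c(V)$ [GJ] is the coalgebra map determined by
$$\operatorname{pr}(uv)(c)=\eta(u)\operatorname{pr}(v)(c)+\operatorname{pr}(u)(v\cdot c).$$
It makes $B$ a module coalgebra over $T^c(V)$. The differential is $[b,-]$, where $b(sa\otimes sa')=s(aa')$. We also write $b$ for $\hat b$.

**The complex of a resolution.** Shift $P$ to the complex $(X,d)$ with $X^{1-i}=P_i$. Let $e$ be a variable of degree $1$ commuting with $A$. The augmentation becomes a degree zero map $\varepsilon:X\to Ae$. With tensor powers of bimodules taken over $A$, put
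$$R=R(X)=\prod_{n\ge0}X^{\otimes n},\qquad W=W(X)=\prod_{n\ge0}W_n,\qquad W_n=\operatorname{Hom}_{A^e}(X,X^{\otimes n}).$$
We identify $W$ with the continuous derivations of $R$ that vanish on $A$. We call $n$ the *arity* and write $\partial=[d,-]$. Note that $W_0=\operatorname{Hom}_{A^e}(P,A)[1]$.

Extend $\varepsilon$ to an algebra map $R\to A[[e]]$, and put $De=-e^2$. An *$A_\infty$-diagonal* is an element $D=D_1+D_2+\cdots\in W$ of degree $1$ such that
$$D_1=d,\qquad D^2=0,\qquad \varepsilon D=D\varepsilon.$$
For degree reasons the last condition concerns only $D_2$. It says that $D_2$ is, up to sign, a diagonal approximation. These are the $A_\infty$-coalgebra structures of [NVW, LV]. They always exist; see also Lemma 8.

A word $F_1\otimes\dots\otimes F_r\in T^c(W)$ acts continuously on $R$ by
$$x_1\cdots x_n\mapsto\sum_{i_1<\dots<i_r}\pm\,x_1\cdots F_1(x_{i_1})\cdots F_r(x_{i_r})\cdots x_n.$$
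Thus $u\cdot(r_1r_2)=\sum\pm(u'\cdot r_1)(u''\cdot r_2)$, where $\Delta u=\sum u'\otimes u''$. The $B_\infty$-structure of [LV] on $W$ has differential $[D,-]$ and product determined by
$$\operatorname{pr}(uv)(x)=\eta(v)\operatorname{pr}(u)(x)+u\cdot\big(\operatorname{pr}(v)(x)\big),\qquad x\in X.\tag{1}$$

### 1.3. What is new

**Theorem 1 (the Lowen–Van den Bergh conjecture).** *For the bar resolution $X_{\rm bar}$, the map $\sigma:V\to W(X_{\rm bar})$ is the linear term of a $B_\infty$-quasi-isomorphism*
$$\Sigma:T^c(V)\to T^c(W(X_{\rm bar})),$$
*given explicitly by formula (7).*

**Theorem 2.** *Let $(X,D)$ and $(X',D')$ be any two resolutions with $A_\infty$-diagonals. There are strict $B_\infty$-quasi-isomorphisms*
$$W(X)\longleftarrow W^{\rm rel}\longrightarrow W(X')$$
*inducing the canonical identification on cohomology. For every $(X,D)$, the algebra $W(X)$ is isomorphic to the Hochschild complex in the homotopy category of $B_\infty$-algebras.*

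**Theorem 3.** *There is a mixed complex $M(X)$, built from $X$ and $D$ alone, on which the dg Lie algebra $W(X)$ acts. Let $M(A)$ be the usual mixed complex of $A$, with $V$ acting by Lie derivatives. Then $(W(X),M(X))$ and $(V,M(A))$ are connected by quasi-isomorphisms of pairs. In particular, $M(X)$ computes the cyclic, negative cyclic and periodic homology of $A$, with the action of $HH^*(A)$.*

Here a morphism of pairs $(\mathfrak g,M)\to(\mathfrak g',M')$ consists of a dg Lie morphism and a $\mathfrak g$-linear morphism of mixed complexes.

For computations, put $K=\ker(\varepsilon:X\to Ae)$ and
$$\mathfrak n=\prod_{n\ge0}\mathfrak n_n\subset W,\qquad \mathfrak n_n=\operatorname{Hom}_{A^e}(X,K^{\otimes n}).$$
Call $D$ *counital* if $D_n\in\mathfrak n$ for $n\ge3$ and
$$(\varepsilon\otimes1)D_2x=-e\otimes x,\qquad(1\otimes\varepsilon)D_2x=(-1)^{|x|}x\otimes e.\tag{2}$$
Lemma 8 constructs, from $P$ alone, a counital $D$ and a contraction $h$ of each $(\mathfrak n_n,\partial)$, $n\ge1$, with $h^2=0$. Put $h=0$ on $\mathfrak n_0=W_0$. We write $U_\natural=U/[A,U]$ for a bimodule $U$, and $\rho$ for the signed permutation moving the last tensor factor to the front.

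**Theorem 4.** *Let $D$ be counital.*

**(a)** *For a formal element $f\in W_0$ of degree $1$, define $F=F(f)$ and $Q(f)$ recursively by*
$$F=f-h\big([D-d,F]+F^2\big),\qquad Q(f)=f\circ(d+F_1).\tag{3}$$
*The Taylor coefficients $l_n$ of $Q$ form an $L_\infty$-structure on $\operatorname{Hom}_{A^e}(P,A)[1]$, quasi-isomorphic to the Hochschild dg Lie algebra. The bracket $l_n$ involves only $h$ and $D_1,\dots,D_n$.*

**(b)** *For any cocycle $F_0=f\in W_0$ one can successively choose $F_m\in\mathfrak n_m$ with*
$$\partial F_m=-\sum_{j=2}^{m+1}[D_j,F_{m+1-j}].\tag{4}$$
*Suppose that $k$ has prime characteristic $p$, and that $f$ has odd Hochschild degree or $p=2$. For any such choices, the restricted power $[f]^{[p]}$ is represented by the arity zero component of $(F_0+\dots+F_{p-1})^p$.*

**(c)** *Let $f$ be any cocycle, let $F_1$ be as in (4), and let $z\in X_\natural$ be a cycle. There is $z'\in(K\otimes X)_\natural$ with $dz'=-(1+\rho)D_2z$. For any such $z'$, the Lie derivative of $[z]$ along $[f]$ is represented by $F_1z+(f\otimes1)z'$.*

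Up to sign conventions, $l_2$ is Volkov's formula. Its restriction to $HH^1$ induces the operation computed in [SA]. For $p=3$, part (b) reads $fF_1^2+2(f\otimes f)F_2$. Part (c) is a direct formula for an operation which, on homology, could also be recovered from [Vo] by Cartan's formula.

The proofs use several classical ideas: Sweedler's measurings in §3, comparison through restriction maps as in Keller [Ke] in §4, Quillen's algebra cochains [Qu] in §5, and the Kuranishi form of homotopy transfer in §6.

## 2. Preliminaries

For $n\ge1$, $X^{\otimes n}$ is a bounded above complex of projective bimodules, and $\varepsilon:X^{\otimes n}\to Ae^n$ is a surjective quasi-isomorphism. We use two elementary facts.

**Extension.** Let $Y'\subset Y$ be complexes of bimodules with $Y/Y'$ bounded above and degreewise projective. Let $I$ be acyclic, $z:Y\to I$ closed, and $w':Y'\to I$ a map with $\partial w'=z|_{Y'}$. Then $w'$ extends to a map $w$ with $\partial w=z$. Indeed, for any graded extension $w''$, the closed map $z-\partial w''$ factors through $Y/Y'$, where it is a boundary.

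**Pairing.** Let $U=\prod_{n\ge1}U_n$ have a differential $\partial+\partial'+\cdots$, where $\partial$ preserves $n$, $\partial'$ raises it by one, and the other terms raise it by more. Suppose that $\partial':H(U_n,\partial)\to H(U_{n+1},\partial)$ is bijective for every odd $n$. Then each $U_{\ge2j-1}/U_{\ge2j+1}$ is acyclic, so $U$ is acyclic by successive approximation.

For any $A_\infty$-diagonal, the equations (2) hold up to homotopy, since their two sides are closed and agree after applying $\varepsilon$. We also have
$$D(e^n)=-e^{n+1},\qquad D(e^n)+[e,e^n]=e^{n+1}\qquad(n\text{ odd}).\tag{5}$$

The case $W'=W$ of the next lemma is known [NVW, LV].

**Lemma 5.** *Let $W'=\prod W'_n$, with graded submodules $W'_n\subset W_n$, be stable under every $[D_j,-]$. Suppose that $\varepsilon:(W'_n,\partial)\to\operatorname{Hom}_{A^e}(X,Ae^n)$ is a quasi-isomorphism for all $n\ge1$. Then the projection $W'\to W'_0$ is a quasi-isomorphism.*

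*Proof.* Let $F\in W'_n$ be $\partial$-closed and put $G=\varepsilon F$. On $X$ we have
$$\varepsilon[D_2,F]=DG-(-1)^{|F|}(G\otimes\varepsilon+\varepsilon\otimes G)D_2.$$
By the homotopy version of (2), this is homotopic to $x\mapsto DG(x)+[e,G(x)]$. For odd $n$ this equals $G(x)e$, by (5). Pairing shows that $W'_{\ge1}$ is acyclic. ∎

## 3. Proof of Theorem 1

Write $X_{\rm bar}=A\otimes y(B)\otimes A$, where $y$ raises degree by one. Let $\pi:B\to A$ send $sa$ to $a$ and vanish on words of other lengths. Put
$$\tau=\pi+y:B\to R,$$
a map of degree $1$. Let $*$ denote convolution of maps $B\to R$. The standard dg coalgebra structure on the bar resolution is given by
$$D_1y=-yb-\pi*y-y*\pi,\qquad D_2y=-y*y.$$
Since $\pi b+\pi*\pi=0$ and $D\pi=0$, these combine into
$$D\tau=-\tau b-\tau*\tau.\tag{6}$$

Let $\Sigma$ be the coalgebra map with $\Sigma1=1$ and
$$\operatorname{pr}(\Sigma u)\big(y(c)\big)=(-1)^{|u|}\,\tau(u\cdot c)\qquad(u\in V^{\otimes r},\ r\ge1).\tag{7}$$
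Its linear term $\sigma(\varphi)$ has two components. The component of arity zero is the bimodule extension of $\varphi$, and that of arity one is the bimodule extension of $\hat\varphi$, both with the suspension sign. This is the map $\sigma$ of [LV]. We identify $V$ with $W_0(X_{\rm bar})$ through the arity zero component.

For $w,w'\in T^c(W)$, the definition of the action and (1) give
$$w\cdot\tau(c)=\eta(w)\tau(c)+\operatorname{pr}(w)(y(c)),\qquad(ww')\cdot\tau(c)=w\cdot(w'\cdot\tau(c)).$$
So $\operatorname{pr}(w)$ is determined by $\eta(w)$ and the map $w\tau:B\to R$. Moreover, for all $u\in T^c(V)$,
$$(\Sigma u)\,\tau=(-1)^{|u|}\tau u.\tag{8}$$

*Products.* By (8),
$$(\Sigma u)(\Sigma v)\tau=(-1)^{|u|+|v|}\tau uv=\Sigma(uv)\tau.$$
The coalgebra maps $u\otimes v\mapsto(\Sigma u)(\Sigma v)$ and $u\otimes v\mapsto\Sigma(uv)$ therefore have the same projection to $W$. Hence they are equal.

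*Differentials.* Let $\mu$ be the product of $R$. Using the formula for the action on products, then (8), then the fact that $B$ is a module coalgebra, we get
$$(\Sigma u)(\tau*\tau)=\sum\mu(\Sigma u'\otimes\Sigma u'')(\tau\otimes\tau)\Delta=\sum\mu(\tau\otimes\tau)(u'\otimes u'')\Delta=(\tau*\tau)u.$$
With (6), this gives
$$D(\Sigma u)\tau=-(-1)^{|u|}\big(\tau bu+(\tau*\tau)u\big),\qquad(\Sigma u)D\tau=-(-1)^{|u|}\tau ub-(\tau*\tau)u.$$
Therefore
$$[D,\Sigma u]\,\tau=(-1)^{|u|+1}\tau[b,u]=(\Sigma[b,u])\,\tau.$$
Both $u\mapsto[D,\Sigma u]$ and $u\mapsto\Sigma[b,u]$ are coderivations along $\Sigma$. They have the same projection, so they are equal.

Finally, the composite of $\sigma$ with $W\to W_0$ is an isomorphism. By Lemma 5, $\sigma$ is a quasi-isomorphism. ∎

## 4. Proof of Theorem 2

Let $Y=X\oplus X[1]\oplus X'$ be the mapping cylinder of a chain map $X\to X'$ compatible with the augmentations. Only the existence of that map is needed. With augmentation $(\varepsilon,0,\varepsilon')$, $Y$ is again a shifted projective resolution. It contains the subcomplex $Y'=X\oplus X'$ with projective quotient.

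**Lemma 6.** *There is an $A_\infty$-diagonal $D^Y$ on $Y$ which restricts to $D$ on $X$ and to $D'$ on $X'$.*

*Proof.* The components $D^Y_n$ are prescribed on $Y'$. Let $I_n$ be the acyclic kernel of $\varepsilon:Y^{\otimes n}\to Ae^n$.

Lift the closed map $D\varepsilon:Y\to Ae^2$ to a closed map $Y\to Y^{\otimes2}$. On $Y'$ this lift differs from the prescribed map by a closed map into $I_2$. Extend that difference to a closed map $Y\to I_2$ and correct the lift. This defines $D^Y_2$.

Let $n\ge3$. Suppose that $T=D^Y_1+\dots+D^Y_{n-1}$ has been constructed, with $\varepsilon T=D\varepsilon$ and with $T^2$ zero in arities below $n$. Put $z=-(T^2)_n$. The identity $[T,T^2]=0$ gives $\partial z=0$, and $\varepsilon T^2=0$ shows that $z$ takes values in $I_n$. On $Y'$, the prescribed $D_n^Y$ takes values in $I_n$ and satisfies $\partial D_n^Y=z$. Extension now supplies $D^Y_n$ on all of $Y$. ∎

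Put
$$W^{\rm rel}=\{F\in W(Y):F(X)\subset R(X),\ F(X')\subset R(X')\}.$$
It contains $D^Y$ and is closed under the operations (1), so it is a $B_\infty$-subalgebra. The restrictions to $W(X)$ and $W(X')$ respect (1) and send $D^Y$ to $D$ and $D'$. They are therefore strict morphisms.

In each arity there is an exact sequence of $\partial$-complexes
$$0\to\operatorname{Hom}_{A^e}(Y/Y',Y^{\otimes n})\to W^{\rm rel}_n\to W_n(X)\oplus W_n(X')\to0.$$
Composition with $\varepsilon$ maps it to
$$0\to\operatorname{Hom}_{A^e}(Y/Y',Ae^n)\to\operatorname{Hom}_{A^e}(Y,Ae^n)\to\operatorname{Hom}_{A^e}(Y',Ae^n)\to0.$$
The outer maps are quasi-isomorphisms, hence so is the middle one. By Lemma 5, the projection $W^{\rm rel}\to\operatorname{Hom}_{A^e}(Y,A)$ is a quasi-isomorphism.

On cohomology, the two restrictions are thus the maps induced by the quasi-isomorphisms $X\to Y\leftarrow X'$. This proves the first assertion.

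Taking $X'=X_{\rm bar}$ and using Theorem 1, we obtain $B_\infty$-quasi-isomorphisms
$$V\xrightarrow{\ \Sigma\ }W(X_{\rm bar})\longleftarrow W^{\rm rel}\longrightarrow W(X).\tag{9}$$
For the homotopy category defined with strict morphisms only, replace the first arrow by [LV, Corollary 1.3]. It states that $V$ and $W(X_{\rm bar})$ are isomorphic in the homotopy category of $B_\infty$-algebras when $A$ is $k$-projective. ∎

## 5. Proof of Theorem 3

### 5.1. The mixed complex of a resolution

Let $\bar R$ be the quotient of $\prod_{n\ge0}(X^{\otimes n})_\natural$ by $A_\natural$. Let $\Omega$ be the completed module of noncommutative one-forms of $R$ relative to $A$, modulo graded commutators. We write $\delta$ for the universal derivation, which has degree zero and vanishes on $A$. Since $R$ is a completed tensor algebra,
$$\Omega=\prod_{n\ge0}\Omega_n,\qquad\Omega_n=(X^{\otimes n}\otimes\delta X)_\natural,\qquad\Omega_0=X_\natural.$$
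The maps $\delta:\bar R\to\Omega$ and $\beta:\Omega\to\bar R$, $\beta(r\,\delta r')=[r,r']$, satisfy $\beta\delta=0$ and $\delta\beta=0$.

Each $F\in W$ acts on $\bar R$, and it acts on $\Omega$ by
$$L_F(r\,\delta r')=F(r)\,\delta r'+(-1)^{|F||r|}r\,\delta F(r').$$
These actions commute with $\beta$ and $\delta$. Define $M(X)=\Omega[1]\oplus\bar R$. Its differential, its Connes operator and the action of $F$ send $(\omega,r)$ respectively to
$$(-L_D\omega,\ \beta\omega+Dr),\qquad(\delta r,\ 0),\qquad\big((-1)^{|F|}L_F\omega,\ Fr\big).$$

**Lemma 7.** *The projections $q:\Omega\to X_\natural$ and $M(X)\to X_\natural[1]$ are quasi-isomorphisms.*

*Proof.* For odd $n$, the map $D_2:X^{\otimes n}\to X^{\otimes(n+1)}$ lifts an isomorphism $Ae^n\to Ae^{n+1}$, by (5). It is therefore a homotopy equivalence of bimodule complexes. By pairing, $\bar R$ is acyclic.

Applying $\varepsilon$ to the coefficient $r$ of $r\,\delta x$ gives a quasi-isomorphism $\Omega_n\to e^nX_\natural$, because $X$ is bounded above and $A^e$-projective. By the homotopy version of (2), $L_{D_2}$ then induces the same map on cohomology as
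$$e^n\delta x\mapsto D(e^n)\,\delta x-(-1)^ne^n[e,\delta x]=\big(D(e^n)+[e,e^n]\big)\delta x.$$
This is bijective for odd $n$, by (5). So $\Omega_{\ge1}$ is acyclic. ∎

The inclusions $M(X)\to M(Y)\leftarrow M(X_{\rm bar})$ are $W^{\rm rel}$-linear morphisms of mixed complexes. By Lemma 7 they are quasi-isomorphisms. It remains to construct a $V$-linear quasi-isomorphism $M(A)\to M(X_{\rm bar})$, with $V$ acting on the target through $\sigma$.

### 5.2. The usual mixed complex

Let $C=sA\otimes B$ and $\bar B=\ker\eta$. Let $t$ be the signed cyclic rotation of words, let $\gamma=1-t:\bar B\to C$, and let $N:C\to\bar B$ be the sum of all rotations. Define
$$\kappa:C\to B\otimes B,\qquad\kappa(a\otimes w)=\sum_{w=w_1w_2w_3}\pm\,w_3aw_1\otimes w_2\qquad(a\in sA),$$
with Koszul signs and with empty subwords allowed. Then
$$(\Delta\otimes1)\kappa=(1+\rho)(1\otimes\Delta)\kappa,\tag{10}$$
$$(1\otimes\eta)\kappa=N,\qquad\Delta N=(1+\rho)\kappa,\qquad\kappa\gamma=(1-\rho)\Delta.\tag{11}$$

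The two terms on the right of (10) correspond to cutting $w_3aw_1$ after or before $a$. The first identity in (11) is clear, and the second follows by applying $1\otimes1\otimes\eta$ to (10). For the third, note that $\kappa$ sums over the cuts of a cyclic word into two arcs, the first containing the marked letter. In $\kappa\gamma(a_1\cdots a_n)$, the terms whose first arc contains both $a_1$ and $a_n$ cancel. The remaining terms are those of $(1-\rho)\Delta(a_1\cdots a_n)$.

The usual Lie derivative on Hochschild chains is $L_\varphi=(\varphi\otimes1)\kappa+1\otimes\hat\varphi$, and $L_b$ is the Hochschild boundary. We claim that
$$\kappa L_\varphi=(\hat\varphi\otimes1+1\otimes\hat\varphi)\kappa.\tag{12}$$

Let $J$ be the module of $z\in B\otimes B$ with $(\Delta\otimes1)z=(1+\rho)(1\otimes\Delta)z$. It contains $\kappa(C)$ and is stable under coderivations. The two sides of (12) thus take values in $J$, and they agree after applying $\operatorname{pr}\otimes1$. So it suffices to show that $\operatorname{pr}\otimes1$ is injective on $J$.

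Write $z=\sum z_m$ according to the length of the first factor. Applying $\eta\otimes\eta\otimes1$ to the equation defining $J$ gives $z_0=2z_0$, so $z_0=0$. For $m\ge2$, the component of that equation whose first two factors have lengths $1$ and $m-1$ expresses $z_m$ linearly in $z_1$ and $z_{m-1}$. Hence $z_1=0$ forces $z=0$, proving (12).

Since $\kappa$ is injective, (11) and (12) show that $\gamma$ and $N$ are $V$-linear. Put $M(A)=C[-1]\oplus\bar B$. Its differential, its Connes operator and the action of $\varphi$ send $(z,c)$ respectively to
$$(-L_bz+\gamma c,\ bc),\qquad(0,\ Nz),\qquad\big((-1)^{|\varphi|}L_\varphi z,\ \hat\varphi c\big).$$
After multiplying words of length $\ell$ by $(-1)^\ell$, this is the standard mixed complex formed by the first two columns of the cyclic bicomplex.

### 5.3. The comparison

Define the degree two map $\theta=\mu(\tau\otimes\delta\tau)\kappa:C\to\Omega$, where $\mu$ denotes multiplication. By (8) and (12), it is $V$-linear. We claim that
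$$L_D\theta=\theta L_b,\qquad\beta\theta=(\tau*\tau)N,\qquad\theta\gamma=\delta(\tau*\tau).\tag{13}$$

In $L_D\theta$, the term $-\tau b$ of (6) contributes $\theta L_b$. The term $-\tau*\tau$ contributes
$$-\mu(\tau\otimes\tau\otimes\delta\tau)(\Delta\otimes1)\kappa+\mu(\tau\otimes\delta\tau\otimes\tau+\tau\otimes\tau\otimes\delta\tau)(1\otimes\Delta)\kappa.$$
This vanishes by (10), because $\mu(\tau\otimes\tau\otimes\delta\tau)\rho=\mu(\tau\otimes\delta\tau\otimes\tau)$ modulo commutators. Since $\tau$ and $\delta\tau$ are odd, (11) gives
$$\beta\theta=\mu(\tau\otimes\tau)(1+\rho)\kappa=(\tau*\tau)N,$$
$$\theta\gamma=\mu(\tau\otimes\delta\tau)(1-\rho)\Delta=\tau*\delta\tau+\delta\tau*\tau.$$
This proves (13).

Now put
$$\Theta(z,c)=(\theta z+\delta\tau c,\ \tau Nz).$$
This map is $V$-linear and commutes with the Connes operators. By (6), (13) and $N\gamma=0$, its composites with the two differentials both send $(z,c)$ to
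$$(-\theta L_bz+\theta\gamma c+\delta\tau bc,\ -\tau NL_bz).$$
So it is a morphism of mixed complexes.

Since $A$ is unital, $\bar B$ is acyclic, and the inclusion $C[-1]\subset M(A)$ is a quasi-isomorphism. Also $q\theta(sa\otimes w)=-a\,y(w)$, so $q\theta$ is an isomorphism onto $(X_{\rm bar})_\natural$. By Lemma 7, $\Theta$ is a quasi-isomorphism. ∎

## 6. Proof of Theorem 4

**Lemma 8.** *Every resolution has a counital $A_\infty$-diagonal. For any such diagonal, $\mathfrak n$ is a dg Lie subalgebra of $W$, and*
$$\Omega^K=\prod_{n\ge0}(K^{\otimes n}\otimes\delta X)_\natural$$
*is a subcomplex of $\Omega$. For $n\ge1$, the complex $(\mathfrak n_n,\partial)$ has a $k$-linear contraction $h$ with $h^2=0$.*

*Proof.* The sequence $0\to K\to X\to Ae\to0$ splits on each side, and $K$ is contractible as a complex of right modules. Hence $K^{\otimes n}$ is $k$-contractible for $n\geq1$. By flatness, it is the intersection of the kernels of the $n$ maps that apply $\varepsilon$ to one factor of $X^{\otimes n}$.

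The map
$$(\varepsilon\otimes1,\,1\otimes\varepsilon):X\otimes X\to(Ae\otimes X)\times_{Ae^2}(X\otimes Ae)$$
is surjective, with acyclic kernel $K\otimes K$. The closed map given by the right sides of (2) therefore lifts to a closed map $D_2$.

Let $E:R\to R(X\oplus Ae)$ be the derivation along the inclusion which vanishes on $A$ and equals $\varepsilon$ on $X$. Its kernel is $R(K)$. Extend each $F\in W$ to a derivation $\tilde F$ of $R(X\oplus Ae)$ by $\tilde F(e)=0$. Checking on generators gives
$$F\in\mathfrak n\iff EF=\tilde FE,\qquad\quad(2)\iff ED_2=\tilde D_2E-[e,-].$$
Every $\tilde F$ graded-commutes with $[e,-]$. It follows that $[D_2,\mathfrak n]\subset\mathfrak n$ and $D_2^2\in\mathfrak n$. Also $\mathfrak n$ contains $d$, and it is closed under brackets and under squares of odd elements.

For $n\ge3$ we now argue inductively, as in Lemma 6. The closed element $-\big((D_1+\dots+D_{n-1})^2\big)_n$ lies in the acyclic complex $\mathfrak n_n$. So it equals $\partial D_n$ for some $D_n\in\mathfrak n_n$. This constructs a counital $D$.

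The module $\Omega^K$ is stable under $\mathfrak n$. Since $X$ is $A^e$-flat, it is the kernel of $r\,\delta x\mapsto E(r)\,\delta x$. For $r\in R(K)$, this map sends $L_{D_2}(r\,\delta x)$ to
$$-[e,r]\,\delta x-(-1)^{|r|}r\,[e,\delta x]=-[e,r\,\delta x]=0.$$
Hence $\Omega^K$ is a subcomplex.

Finally, let $\lambda$ be a $k$-linear contraction of $K^{\otimes n}$. Let $j:X\to A\otimes_kX\otimes_kA$ be a graded bimodule section of the action map. For $g\in\mathfrak n_n$, let $h_0(g)$ be $j$ followed by $a\otimes x\otimes a'\mapsto a\,\lambda(g(x))\,a'$.

Then $d\,h_0(g)+h_0(dg)=g$. Thus $\partial h_0+h_0\partial=1-\nu$, where $\nu(g)$ vanishes on $P_{\le i}$ whenever $g$ vanishes on $P_{<i}$. The series $\sum\nu^m$ converges, and $h_1=h_0(1-\nu)^{-1}$ is a contraction. Take $h=h_1\partial h_1$. ∎

### Part (a)

A formal element means $f=\sum_{i=1}^nt_if_i$. Here the $f_i\in W_0$ are homogeneous, and the $t_i$ are graded-commuting parameters of degree $1-|f_i|$ with $t_i^2=0$. The Taylor coefficient at $(f_1,\dots,f_n)$ is the coefficient of $t_1\cdots t_n$, with the usual suspension signs.

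Let a prime denote the formal directional derivative. The generalized Jacobi identities and the identities for an $L_\infty$-morphism to $W$ are, respectively, the coefficients of $t_1\cdots t_n$ in
$$Q'_f(Q(f))=0,\qquad[D,F]+F^2=F'_f(Q(f)).\tag{14}$$
No denominators occur in these identities.

Let $F^{(r)}_m$ be the part of $F$ of arity $m$ and of order $r$ in $f$. Equation (3) says that $F_0=f$ and, for $m\ge1$,
$$F^{(r)}_m=-h\Big(\sum_{j=2}^{m+1}[D_j,F^{(r)}_{m+1-j}]+\sum_{\substack{r'+r''=r,\ r',r''\ge1\\m'+m''=m+1}}F^{(r')}_{m'}F^{(r'')}_{m''}\Big).$$
Induction on $r$, then on $m$, shows that $F$ exists, is unique and lies in $\mathfrak n$. It also shows that $F_m^{(r)}$ involves only the $D_j$ with $j\le r+m$. For $n\ge2$, $l_n$ is obtained from $f\circ F_1^{(n-1)}$, so it involves only $D_1,\dots,D_n$.

Put $\Phi=(D+F)^2=\partial F+[D-d,F]+F^2$. Its arity zero component is $Q(f)$. Since $h^2=0$, we have $hF=0$, and so $h\partial F=F-f$. Equation (3) now gives $h\Phi=0$. Using $[D+F,\Phi]=0$, we obtain
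$$\Phi=Q(f)+h\partial\Phi=Q(f)-h[D-d+F,\Phi].$$

Differentiating (3) shows that $G=F'_f(g)$ solves
$$G=g-h[D-d+F,G].$$
This equation has a unique solution, by the same double induction. Therefore $\Phi=F'_f(Q(f))$. Moreover $Q'_f(g)=\pm[D+F,G]_0$, which vanishes for $g=Q(f)$ because then $G=\Phi$. This proves (14).

The linear term of $F$ is a section of $W\to W_0$, so it is a quasi-isomorphism by Lemma 5. Now apply (9).

### Part (b)

Suppose that $[D,F_0+\dots+F_{m-1}]$ vanishes in arities below $m$. Its component of arity $m$ is then a $\partial$-cycle in $\mathfrak n_m$. Thus (4) is solvable, and every partial solution extends to a cocycle $F=\sum F_m$ of $W$.

In a $B_\infty$-algebra $U$ of characteristic $p$, the $p$-th power in $T^c(U)$ of an even element of $U$ is primitive, and so lies in $U$. For $p=2$ this holds in every degree. These powers are preserved by all $B_\infty$-morphisms. On $V$ the power is $(\cdots(\varphi\circ\varphi)\circ\cdots)\circ\varphi$, which defines the restricted structure on Hochschild cohomology [To, BR]. On $W$ it is the $p$-th power of a derivation.

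The operation descends to cohomology; compare [BR, Theorem 2]. Here is a proof in the generality we need. Let $F\in U$ be a cocycle and $Z=dG$ a coboundary of the same degree. By Jacobson's formula, $(F+Z)^p-F^p-Z^p$ is a sum of iterated brackets of $F$ and $Z$, each containing $Z$. It is therefore a coboundary, and it remains to treat $Z^p$.

Consider the free dg bialgebra $k\langle G,Z\rangle$ on primitive generators with $dG=Z$. It maps to $T^c(U)$. Its augmentation ideal is contractible in each word length, so its reduced cobar complex is acyclic. The primitive cycle $Z^p$ is therefore a coboundary there, and hence also in the reduced cobar complex of $T^c(U)$.

The inclusion of $U[-1]$ in the latter complex is a quasi-isomorphism. To see this, filter by the number $\ell$ of letters from $U$. The graded piece for $\ell\ge2$ is a shift of the contractible complex $U^{\otimes\ell}\otimes(k\xrightarrow{1}k)^{\otimes(\ell-1)}$. So $Z^p$ is a coboundary in $U$.

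It follows from (9) that $[f]^{[p]}$ is represented by $(F^p)_0$. Applying some $F_m$ with $m\ge p$ produces words of length at least $p$. Each of the at most $p-1$ remaining applications of $F$ lowers length by at most one. Such terms cannot contribute to arity zero, which proves (b).

### Part (c)

Each $(K^{\otimes n}\otimes\delta X)_\natural$ with $n\ge1$ is acyclic, and $L_{D_2}\delta z=(1+\rho)D_2z$. By Lemma 8, $z'$ exists, and any choice extends to a cycle $\omega=\delta z+z'+\cdots$ of $\Omega^K$. Extend $f+F_1$ to a cocycle $F$ as in (b).

Identify Hochschild chains with $(X_{\rm bar})_\natural$ through $q\theta$. By §5, the Lie derivative is represented by
$$qL_F\omega=F_1z+(f\otimes1)z'.\qquad∎$$

## 7. An example

Let $k$ be a field and $A=k[x]/(g)$, with $g$ monic of positive degree. The periodic resolution has one free generator $e_i\in X^{1-i}$ for each $i\ge0$. With a central variable $u$ of degree $2$, put
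$$\xi=\sum_{j\ge0}e_{2j}u^j,\qquad\chi=x+\sum_{j\ge0}e_{2j+1}u^j,$$
and define $D$ coefficientwise by
$$D\xi=-\xi^2+u\,g(\chi),\qquad D\chi=-[\xi,\chi].$$
The arity zero part vanishes because $g(x)=0$, and the arity one part is the usual differential. From $Dg(\chi)=-[\xi,g(\chi)]$ and $[g(\chi),\chi]=0$ we get $D^2=0$. Inspection shows that $D$ is a counital $A_\infty$-diagonal. Compare the formulas for $g=x^m$ in [NVW].

**Strict coassociativity is a real restriction.** Let $g=x^m$ with $m\ge3$. If this resolution had a coassociative diagonal, then $\operatorname{Hom}_{A^e}(P,k)$ would be a dg algebra with zero differential. Applying $\operatorname{Hom}_{A^e}(-,k)$ to Lemma 6 would connect it, by quasi-isomorphisms of convolution $A_\infty$-algebras, to the bar model of $\mathbf R\!\operatorname{Hom}_A(k,k)$. But that dg algebra is not formal, since it has a nonzero $m$-fold Massey product [LPWZ]. So [LV, Theorem 1.2] does not apply to this resolution, whereas Theorem 2 does.

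**The higher terms in Theorem 4(b) cannot be dropped.** Suppose that $\operatorname{char}k=p$ and $g'=0$. Then $\operatorname{Hom}_{A^e}(P,A)$ has zero differential. For $c\in k[x]$, write $\langle c\rangle_{2j+1}$ for the class of $f:e_{2j+1}\mapsto c(x)$.

The derivation defined by $F\xi=0$ and $F\chi=u^jc(\chi)$ lies in $\mathfrak n$, commutes with $D$, and lifts $f$. Taking its $p$-th power gives
$$\langle c\rangle_{2j+1}^{[p]}=\Big\langle\big(c\,\tfrac{d}{dx}\big)^p(x)\Big\rangle_{2pj+1}.$$
For odd $p$, $g=x^{2p}$ and $c=x^2$, this class is $\langle p!\,x^{p+1}\rangle=0$. The expression $fF_1^{p-1}$, which uses only the homotopy lifting $F_1$, gives instead $\langle c\,(c')^{p-1}\rangle=\langle x^{p+1}\rangle\ne0$.
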